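\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomlem}{Lemma}
\newenvironment{customlem}[1]{\renewcommand\theinnercustomlem{#1}\innercustomlem}{\endinnercustomlem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\undim}{\underline{dim}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
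\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}

\title{Counting exceptional modules and clusters for wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the growth exponent of the number of exceptional modules, and of the number of clusters, for every acyclic quiver $Q$. Let $r$ be the largest number of disjoint, pairwise nonadjacent Euclidean subquivers of $Q$. There are $R^{r+o(1)}$ clusters of dimension at most $R$. If $Q$ is connected, the number of exceptional modules of dimension at most $R$ is $R^{o(1)}$ for $r=0$ and $R^{\max(1,r/2)+o(1)}$ otherwise. For $r=1$, which includes all wild star shaped quivers, this number lies between two constant multiples of $R$, as in the tame case. The proof follows chains of exceptional sequences and keeps track of the Kronecker subcategories that they pass through.
\end{abstract}

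\maketitle

\section*{Introduction}

The subject of this paper is the number of rigid modules over a wild hereditary algebra. Its growth exponent turns out to depend only on the way in which the tame subquivers sit inside the quiver.

Let $Q$ be a quiver with $n$ vertices and no oriented cycles. Modules are finite dimensional representations of $Q$ over $\CC$. A module $T$ is \emph{rigid} if $\Ext(T,T)=0$, \emph{basic} if it has no repeated summand, and \emph{exceptional} if it is rigid and indecomposable. The dimension vectors of exceptional modules are the \emph{real Schur roots}. Exceptional modules $E_1,\dots,E_m$ form an \emph{exceptional sequence} if $\Hom(E_j,E_i)$ and $\Ext(E_j,E_i)$ vanish whenever $i<j$, and the sequence is \emph{complete} if $m=n$. A \emph{partial cluster} is a basic rigid module $T$ together with a set of vertices outside its support. It is a \emph{cluster} if the summands and the vertices number $n$ in all. Its \emph{dimension} is $\dim T$.

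In finite type these objects are counted by product formulas. Complete exceptional sequences were enumerated in \cite{ONSFR}. Igusa and Sen \cite{IS} counted exceptional sequences, signed exceptional sequences and partial clusters of each size, in type $B_n/C_n$ and in tubes. In Euclidean type there are finitely many exceptional sequences up to twisting \cite{Mar}, \cite{OST}, and the number of exceptional modules of dimension at most $R$ grows linearly with $R$.

For wild quivers, Schofield \cite{Sch} and Derksen and Weyman \cite{DW} gave algorithms which recognize real Schur roots, and Paquette \cite{Paq} studied their accumulation points. When any two vertices are joined by at least two arrows, real Schur roots correspond to simple arcs in a punctured disk \cite{FT}. Growth with respect to the number of mutations was determined in \cite{FSTT}. Here we count by dimension, as Zagier \cite{Zag} counted Markov numbers by size. We know of no earlier determination of this growth exponent for general wild quivers.

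All subquivers will be full. Two subquivers are \emph{separated} if they are disjoint and no arrow joins them. Let $r(Q)$ be the largest number of pairwise separated Euclidean subquivers of $Q$, and put
\[
s(Q)=\begin{cases}0&\text{if }r(Q)=0,\\ \max(1,r(Q)/2)&\text{if }r(Q)\ge1.\end{cases}
\]

\begin{customthm}{A}\label{thm A}
If $Q$ is connected, the number of exceptional modules of dimension at most $R$ is $R^{s(Q)+o(1)}$.
\end{customthm}

By \cite{CK}, this also counts the cluster variables of the cluster algebra of $Q$ whose denominators have degree at most $R$. Figure \ref{fig} shows the simplest example with a fractional exponent. For any $t_1,t_2,t_3\ge1$, the vector
\[
e_0+\sum_{j=1}^3 t_j\bigl(t_je_{x_j}+(t_j+1)e_{y_j}\bigr)
\]
is a real Schur root. The number of these with dimension at most $R$ has order $R^{3/2}$. Theorem \ref{thm A} says that all the other real Schur roots together do not raise the exponent.

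\begin{figure}[htbp]
\[
\xymatrixrowsep{10pt}
\xymatrix{
& x_1\ar@<.5ex>[r]\ar@<-.5ex>[r] & y_1\\
0\ar[ur]\ar[r]\ar[dr] & x_2\ar@<.5ex>[r]\ar@<-.5ex>[r] & y_2\\
& x_3\ar@<.5ex>[r]\ar@<-.5ex>[r] & y_3}
\]
\caption{Here $r(Q)=3$. There are $R^{3/2+o(1)}$ exceptional modules and $R^{3+o(1)}$ clusters of dimension at most $R$.}
\label{fig}
\end{figure}

Theorem \ref{thm A} is the case $k=1$ of a statement about partial clusters of any size. Let $s_k(Q)$ be the largest value of $\sum s(\Gamma_i)$ over all families of at most $k$ pairwise separated connected subquivers $\Gamma_i$. Note that $s_k(Q)=r(Q)$ when $k\ge r(Q)$.

\begin{customthm}{B}\label{thm B}
Let $N_k(R)$ be the number of basic rigid modules with at most $k$ summands and dimension at most $R$. For every $\varepsilon>0$ there are $c,C>0$ such that, for large $R$,
\[
cR^{s_k(Q)}\le N_k(R)\le CR^{s_k(Q)+\varepsilon}.
\]
The number of clusters of dimension at most $R$ satisfies the same bounds with exponent $r(Q)$.
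\end{customthm}

So these exponents do not depend on the orientation. Since ordered partial clusters correspond to signed exceptional sequences \cite{IT}, Theorem \ref{thm B} also counts signed exceptional sequences of length at most $k$, each measured by the dimension of its partial cluster.

When $r(Q)=1$ we can remove the $\varepsilon$ for exceptional modules. This applies to every wild star shaped quiver, since each Euclidean subquiver contains the center.

\begin{customthm}{C}\label{thm C}
If $r(Q)=1$, there are $c,C>0$ such that, for large $R$, the number of exceptional modules of dimension at most $R$ lies between $cR$ and $CR$.
\end{customthm}

The lower bounds come from a direct construction. For the upper bounds we use the algorithm of \cite{DW}, which leads from the simple modules to the summands of a rigid module $T$ through a \emph{chain} of exceptional sequences. Each step takes place in a subcategory of rank two. When this is a Kronecker category we call the step a \emph{twist}. Its \emph{size} is the distance that it travels along the preprojective or preinjective component. The upper bound in Theorem \ref{thm B} follows from two lemmas.

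\begin{customlem}{D}\label{lem D}
For every $\varepsilon>0$ there is a $K$ such that a basic rigid module of dimension at most $R$ is determined by one of $O(R^\varepsilon)$ labels together with the sizes of at most $K$ twists in its chain.
\end{customlem}

\begin{customlem}{E}\label{lem E}
Let $T$ be basic rigid, with at most $k$ summands and dimension at most $R$. If $t_1,\dots,t_K$ are the sizes of distinct twists in its chain, then
\[
\prod(t_i+1)=O\bigl((\log R)^KR^{s_k(Q)}\bigr).
\]
\end{customlem}

Lemma \ref{lem D} is proved by induction on the rank. As in Rauzy induction for interval exchanges, we cut a chain at the points where its transition matrix becomes positive. For Lemma \ref{lem E}, we show that every large twist leaves a long arithmetic progression of roots below a summand of $T$ in the dominance order of Brink and Howlett \cite{BH}. We then bound how many such progressions can fit.

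We do not determine leading constants, and we do not treat modulated quivers.

\section{Roots and chains of exceptional sequences}

\subsection{The imaginary cone}

Write $\langle x,y\rangle$ for the Euler form on $\ZZ^n$, and put $(x,y)=\langle x,y\rangle+\langle y,x\rangle$ and $q(x)=\langle x,x\rangle$. Let $|x|$ be the sum of the coordinates of $x$. A real root $x$ gives the reflection $\sigma_x(y)=y-(x,y)x$ in the Weyl group $W$.

Let $\cZ$ be the convex cone spanned by the positive imaginary roots. We use two consequences of \cite[Propositions 5.1, 5.2]{Kac}.
\begin{enumerate}
\item[(Z1)] $\cZ$ is $W$-invariant, and $(z,z')\le0$ for all $z,z'\in\cZ$.
\item[(Z2)] If $x,y$ are real roots and $(x,y)\le-2$, then $x+y\in\cZ\cup-\cZ$.
\end{enumerate}
For (Z1), move one imaginary root into the fundamental region. For (Z2), note that $x+y$ is zero or a root, and $q(x+y)\le0$.

Write $x\preceq y$ if $y-x\in\cZ$. On real roots this is the dominance order of \cite{BH}; see \cite{Dyer}. By (Z1) and (Z2), real roots $x,y$ are comparable exactly when $(x,y)\ge2$. Since $\sigma_x(y-x)=y-((x,y)-1)x$, positive real roots satisfy
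\begin{equation}\label{eq: growth}
x\preceq y\quad\Longrightarrow\quad |y|\ge((x,y)-1)\,|x|.
\end{equation}

A \emph{cusp} is an indivisible positive root $\delta$ with $q(\delta)=0$. A \emph{run} of \emph{length} $\ell\ge1$ is a sequence of positive real roots $\beta,\beta+\delta,\dots,\beta+\ell\delta$ where $\delta$ is a cusp. Necessarily $(\beta,\delta)=0$. The \emph{top} of the run is $b=\beta+\ell\delta$, and the run lies \emph{under} $x$ if $b\preceq x$.

\begin{lem}\label{lem: cusps}
\emph{(a)} Let $\delta_1,\dots,\delta_d$ be distinct cusps with $(\delta_i,\delta_j)=0$ for all $i,j$. Then some $w\in W$ takes them to the null roots of pairwise separated Euclidean subquivers. In particular $d\le r(Q)$.

\emph{(b)} Let $\delta$ be the null root of a Euclidean subquiver $\Delta$, and let $x$ be a root with $(x,\delta)=0$. Then the support of $x$ is contained in $\Delta$ or separated from it. It is contained in $\Delta$ if $x+\delta$ is also a root.
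\end{lem}

\begin{proof}
(a) Apply an element of $W$ which makes $|z|$ minimal, where $z=\sum\delta_j$. Then $(z,e_i)\le0$ for all vertices $i$. As $q(z)=0$, equality holds on the support of $z$. So every component of this support is Euclidean. Each $\delta_j$ is supported in one component and must be its null root.

(b) We have $(e_i,\delta)<0$ if $i$ is a vertex outside $\Delta$ adjacent to $\Delta$, and $(e_i,\delta)=0$ otherwise. So the support of $x$ contains no such vertex. Now use the fact that roots have connected support.
\end{proof}

\subsection{Steps and chains}

We identify an exceptional module with its dimension vector. The wide subcategory generated by an exceptional sequence of length $m$ is the module category of an acyclic quiver with $m$ vertices. Mutation moves a term $y$ past an adjacent term $x$ and replaces it by $\pm\sigma_x(y)$. Every exceptional sequence can be completed, and mutations act transitively on complete sequences \cite{CB}.

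\begin{defn}\label{def: step}
Let $u,v$ be adjacent terms of an exceptional sequence, named in either order, with $h=-(u,v)\ge0$. If $h=0$, a \emph{step} interchanges them. If $h\ge1$, put
\[
p_0=u,\qquad p_1=\sigma_u(v)=v+hu,\qquad p_{l+1}=hp_l-p_{l-1}.
\]
A \emph{step} then replaces $u,v$ by $p_t,p_{t+1}$, in the order which gives an exceptional sequence. Here $t=0$ if $h=1$, and $t\ge0$ is arbitrary if $h\ge2$. A step with $h=2$ is a \emph{twist} of \emph{size} $t$.
\end{defn}

A step is a composition of mutations, and the new terms are nonnegative combinations of the old ones. For $h\ge2$ we have $p_0\prec p_1\prec p_2\prec\cdots$. The next two lemmas are the rigid case of results of \cite{Sch} and \cite{DW}. We include the short proofs.

\begin{lem}\label{lem: filtration}
Let $(E_1,\dots,E_m)$ be an exceptional sequence, and let $M$ be rigid with $\undim M=\sum c_i\undim E_i$ and $c_i\ge0$. Then $M$ has a filtration with factors $E_1^{c_1},\dots,E_m^{c_m}$ from top to bottom. All subquotients of this filtration are rigid.
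\end{lem}

\begin{proof}
Let $N=\bigoplus E_i^{c_i}$, and let $V$ be the affine space of block triangular representations with diagonal $N$. The tangent space of $V$ maps onto $\Ext(N,N)$. So the orbits meeting $V$ fill a dense subset of the representation space, and they include the open orbit of $M$. If $U$ is a member of the filtration, then $\Hom(U,M/U)=0=\Ext(U,M/U)$. Hence $\Ext(U,U)$ and $\Ext(M/U,M/U)$ are quotients of $\Ext(M,M)=0$. Repeat this for $U$.
\end{proof}

\begin{lem}\label{lem: chain}
Let $T$ be basic rigid. There is a chain of exceptional sequences which starts with the simple modules in the support of $T$, ends with the summands of $T$, and proceeds by steps and by deletions of terms. All terms have dimension at most $\dim T$. Before each step, $\undim T$ is a combination of the terms with positive coefficients.
\end{lem}

\begin{proof}
Suppose $\undim T=\sum c_i\undim E_i$ with all $c_i>0$. Consider the partial order generated by the relations $E_i<E_j$, where $i<j$ and $\Hom(E_i,E_j)\oplus\Ext(E_i,E_j)\ne0$.

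Suppose that some covering pair has $\Hom(E_i,E_j)=0$. Steps with $h=0$ make this pair adjacent. By Lemma \ref{lem: filtration} there is a rigid extension of $E_i^{c_i}$ by $E_j^{c_j}$. The modules $E_i,E_j$ are the simple objects of a category of $h$-Kronecker modules. So this extension has dimension vector $ap_t+bp_{t+1}$ with $a\ge0$ and $b>0$. Make the corresponding step, and delete $p_t$ if $a=0$. This lowers $\sum c_i$.

Eventually every covering pair has a nonzero morphism. By \cite[Lemma 4.1]{HR}, a nonzero morphism between two terms is injective or surjective. So a proper surjection cannot be followed by a proper injection. Thus $E_i<E_j$ gives $E_i\hookrightarrow E_a\twoheadrightarrow E_j$ for some $a$, and $\Ext(E_i,E_j)$ is a quotient of $\Ext(E_a,E_a)=0$. Therefore $\bigoplus E_i^{c_i}$ is rigid, and so it is isomorphic to $T$.
\end{proof}

We fix one such chain for each $T$.

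\begin{eg}
Take the quiver $0\to x\rightrightarrows y$ and $\undim T=(1,9,12)$. A twist of size $2$ replaces $e_x,e_y$ by $(0,2,3),(0,3,4)$, and the first of these is deleted. A step with $h=3$ then produces $e_0+3(0,3,4)=\undim T$.
\end{eg}

\subsection{Wild quivers}

Let $\Gamma$ be connected and wild. Its Coxeter transformation $\Phi$ is defined by $\langle x,y\rangle=-\langle y,\Phi x\rangle$. We will need the following facts. See \cite{Ker} for a survey.
\begin{enumerate}
\item[(W1)] The spectral radius of $\Phi$ is greater than $1$ \cite{Rin}.
\item[(W2)] If $X\ne0$ is regular and $j$ is large, then $\tau^jX$ is sincere \cite{PT}, $\Hom(X,\tau^jX)\ne0$ \cite{Baer}, and $\Hom(\tau^jX,X)=0$ \cite{Ker}.
\end{enumerate}

\section{Lemma \ref{lem D}}

The induction passes to quotient categories, where modules can become shifted. So we allow signs.

\subsection{Paths and their subquotients}

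Let $L$ be the Grothendieck group of an acyclic quiver $\Gamma$ with $m$ vertices. A \emph{frame} of \emph{rank} $m$ is a basis $(\pm\undim E_1,\dots,\pm\undim E_m)$ of $L$ coming from a complete exceptional sequence. Its \emph{Gram matrix} is the matrix of the Euler form in this basis. Steps are defined for frames by the formulas of Definition \ref{def: step}.

A \emph{path} is a finite sequence of frames joined by steps. It is \emph{positive} if all signs are positive. Its \emph{height} is the largest coordinate of a term of one frame with respect to an earlier frame. All these coordinates are nonnegative.

Suppose that every frame of a path contains a basis of a fixed sublattice $L'$. If $0\ne L'\ne L$ we call the path \emph{reducible}. Terms in $L'$ are \emph{inner} and the others are \emph{outer}. A step on an inner term $u$ and an outer term $v$ must keep $u$, so it replaces $v$ by $v+hu$. Hence the inner terms form a path in $L'$, the \emph{subpath}.

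Mutating the inner terms to the right end replaces each outer term $x$ by $wx$, where $w$ is a product of the reflections in the inner terms which precede $x$. We obtain a frame of $\{y:\langle L',y\rangle=0\}$, and we identify this lattice with $L/L'$. Note that $wx\equiv x$ modulo $L'$, and that adjacent outer terms have the same $w$. So the outer terms form a path in $L/L'$, the \emph{quotient path}. The steps of the subpath and the quotient path come from distinct steps of the given path, with the same values of $h$ and $t$.

\begin{lem}\label{lem: recover}
A frame of a reducible path is determined by its inner terms, its outer terms modulo $L'$, and the positions of the inner terms.
\end{lem}

\begin{proof}
Let $a\in L'$ be the difference of two candidates for an outer term. Then $\langle a,y\rangle=0$ for the inner terms $y$ before this position, and $\langle y,a\rangle=0$ for those after it. The Gram matrix of the inner terms is unitriangular, so $a=0$.
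\end{proof}

A path is \emph{admissible} if it is obtained from a positive path by repeatedly taking segments, subpaths and quotient paths. A subpath of a positive path is positive, and an iterated subquotient is a subquotient. So every admissible path is a quotient of a positive path, possibly by $L'=0$.

\begin{lem}\label{lem: positive}
Consider an admissible path with initial frame $F$. Its lattice can be identified with the Grothendieck group of an acyclic quiver, preserving the Euler form and the frames, so that every term whose first $F$-coordinate is positive is a positive root.
\end{lem}

\begin{proof}
Write the path as a quotient of a positive path which starts at $(E_1,E_2,\dots)$ and lies in a derived category $\cD$. The thick subcategory $\cD'$ generated by the inner terms is the same for all frames. Let $E_a$ be the first outer term, and mutate the inner terms which follow it to the right end. The outer terms become a consecutive block, starting with $E_a$, which generates a wide subcategory $\cB$. The functor $D^b(\cB)\to\cD/\cD'$ is an equivalence. We identify $L/L'$ with $K_0(\cB)$.

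Let $X$ be an outer term of some frame, with positive $E_a$-coordinate. Its image in $\cD/\cD'$ is indecomposable. Indeed, mutation past inner terms does not change this image, and it takes $X$ to an exceptional object of $\cD'^\perp$.

By Lemma \ref{lem: filtration}, $X$ has a submodule $X'$ which is filtered by the $E_i$ with $i\ge a$, maps onto $E_a$, and has $X/X'\in\cD'$. There is a triangle $A\to X'\to B$ with $B\in D^b(\cB)$ and with $A$ generated by the inner terms after $E_a$. In $\cD/\cD'$ we have $B\cong X$. So $B=B_0[j]$ for an indecomposable module $B_0\in\cB$. Since $\Hom(A,E_a)=0$, the surjection factors as $X'\to B_0[j]\to E_a$. Both maps are nonzero, which forces $j=0$.
\end{proof}

\subsection{Tame paths and Gram matrices}

In the rest of this section, constants depend on the rank $m$ but not on the quiver $\Gamma$.

\begin{lem}\label{lem: tame}
If $\Gamma$ is Dynkin or Euclidean, a path has a bounded number of steps with $h\ge1$.
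\end{lem}

\begin{proof}
Such a step increases the sum of all coordinates with respect to the first frame. So no frame occurs both before and after it. This settles the Dynkin case.

In the Euclidean case, the roots fall into boundedly many classes modulo the null root $\delta$. So it suffices to show that a frame $(x_i)$ and a later frame $(x_i+a_i\delta)$ are equal. They have the same symmetrized Gram matrix, hence the same Gram matrix. With $\partial_i=\langle\delta,x_i\rangle=-\langle x_i,\delta\rangle$, this says that $a_i\partial_j=a_j\partial_i$. So $a_i=\lambda\partial_i$ for a scalar $\lambda$.

Write $\delta=\sum d_ix_i$. For the last $i$ with $d_i\ne0$ we have $\partial_i=-d_i$, so $d_i\partial_i<0$. As $\sum d_j\partial_j=q(\delta)=0$, there is a $j$ with $d_j\partial_j>0$. The coordinates $\lambda\partial_id_j$ and $\lambda\partial_jd_i$ of the later frame are both nonnegative. Their product is negative unless $\lambda=0$.
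\end{proof}

The next lemma is a numerical counterpart of the description of derived autoequivalences in \cite{MY}.

\begin{lem}\label{lem: same Gram}
Let $\Gamma$ be connected and wild, and let $F$ be a frame. The number of frames with a given Gram matrix and with $F$-coordinates in $[0,R]$ is $O(\log R)$.
\end{lem}

\begin{proof}
Let $\cG$ be the group of isometries of the Euler form which permute the vectors $\pm\undim E$, for $E$ exceptional. It contains $\Phi$ in its center. Two frames with the same Gram matrix differ by an isometry. This isometry commutes with mutations, so it lies in $\cG$ by transitivity.

We claim that $\langle\Phi\rangle$ has index at most $(2m)!$ in $\cG$. Let $x=\pm\undim E$. If $E$ is preprojective or preinjective, then $\langle x,\Phi^{-j}x\rangle\ge0$ for all $j\ge0$, since this holds for projective modules. If $E$ is regular, then
\[
\langle x,\Phi^{-j}x\rangle=\dim\Hom(\tau^jE,E)-\dim\Hom(E,\tau^{j+1}E)
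\]
is negative for large $j$ by (W2). So $\cG$ permutes the $\Phi$-orbits of the $2m$ vectors $\pm P_i$, where the $P_i$ are the indecomposable projectives. Suppose that $g$ fixes each orbit, say $gP_i=\Phi^{l_i}P_i$. If $\Hom(P_i,P_j)\ne0$, the largest $l$ with $\langle P_i,\Phi^lP_j\rangle>0$ is $l=0$. Hence $l_i=l_j$. As $\Gamma$ is connected, $g$ is a power of $\Phi$. This proves the claim.

If two of our frames differ by $\Phi^j$, then the entries of $\Phi^{\pm j}$ in the basis $F$ are $O(R^m)$. The spectral radius of $\Phi$ exceeds $1$ by (W1). It is bounded away from $1$ in terms of $m$, because only finitely many monic integer polynomials of degree $m$ have all their roots in a given disk. So $|j|=O(\log R)$.
\end{proof}

\subsection{Rounds}

Let $m\ge2$. A \emph{round} starts at a frame $F$ and ends at the first later frame all of whose $F$-coordinates are positive. Every path is a concatenation of rounds followed by an unfinished round.

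\begin{lem}\label{lem: round}
A round, finished or not, is a concatenation of at most $m$ reducible paths and at most $m$ steps.
\end{lem}

\begin{proof}
Take the last frame of the round in which some term has a zero $F$-coordinate, say the $i$th. Up to this frame, consider the terms with $i$th coordinate zero. They are combinations of such terms in earlier frames. So they span a decreasing sequence of saturated sublattices, with ranks between $1$ and $m-1$. Cut the round where this sublattice changes.
\end{proof}

\begin{lem}\label{lem: three rounds}
Let $F_0,F_1,F_2,F_3$ be the endpoints of three consecutive rounds in an admissible path. Suppose that the coordinates of $F_2$ in $F_1$, and of $F_3$ in $F_2$, are at most $G$. Then the entries of the Gram matrix of $F_2$ have absolute value at most $m^2G^3$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: positive}, applied at $F_0$, we may assume that the terms of $F_1$ are positive. Then the terms $x_i$ of $F_2$ are positive, and $|x_i|\le G|x_j|$ for all $i,j$. If $(x_i,x_j)\ge2$, the two roots are comparable. So \eqref{eq: growth} gives $(x_i,x_j)\le G+1$ in all cases.

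A term $\sum z_ix_i$ of $F_3$ has $1\le z_i\le G$ and
\[
1=\sum z_i^2+\sum_{i<j}(x_i,x_j)z_iz_j.
\]
The positive summands add up to at most $m^2G^3$. So $(x_i,x_j)\ge-m^2G^3$.
\end{proof}

\subsection{Proof of Lemma \ref{lem D}}

Call a class of paths of bounded rank \emph{codable} if, for every $\varepsilon>0$, there are $K,C$ with the following property. For every frame $F$ and every $R\ge2$, there is a list of at most $CR^\varepsilon$ partial functions on $\NN^K$. The last frame of any path in the class which starts at $F$ and has height at most $R$ is a value of one of these functions, at a tuple whose nonzero entries are the sizes of distinct twists in the path. When we concatenate paths, the lengths of the lists multiply and the numbers $K$ add.

\begin{prop}\label{prop: codable}
Admissible paths of rank $m$ are codable.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. We may assume that $R$ is large, since at most $(R+1)^{m^2}$ last frames are possible.

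Single steps are codable. Apart from boundedly many choices, a step is given by $t$. This is the size of a twist if $h=2$, and it is $O(\log R)$ if $h\ge3$. Reducible admissible paths are codable by induction and Lemma \ref{lem: recover}. If $\Gamma$ is disconnected, every path is reducible. If $\Gamma$ is Dynkin or Euclidean, then by Lemma \ref{lem: tame} a path consists of boundedly many steps and permutations.

So let $\Gamma$ be connected and wild, and put $H=R^{\varepsilon/(4m^2)}$. Cut the path at the last frame whose Gram matrix has all entries in $[-H,H]$, or at the first frame if there is none. By Lemma \ref{lem: same Gram}, the number of possibilities for this frame is
\[
O\bigl((2H+1)^{m^2}\log R\bigr)=O(R^{\varepsilon/2}).
\]
We simply list them.

Divide the rest of the path into rounds. The transition matrix of a round has positive integer entries. Among any four consecutive rounds, the second or third has a matrix entry greater than $(H/m^2)^{1/3}$, by Lemma \ref{lem: three rounds}. So every entry of the product of the four matrices exceeds $(H/m^2)^{1/3}$. Since the height is at most $R$, the number of rounds is bounded in terms of $m$ and $\varepsilon$.

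By Lemma \ref{lem: round}, the rest of the path consists of at most $N=N(m,\varepsilon)$ reducible paths and single steps. Code each of these with $\varepsilon/2N$ in place of $\varepsilon$.
\end{proof}

The chain of a basic rigid module of dimension at most $R$ consists of at most $n$ positive paths of height at most $R$, separated by deletions. There are boundedly many choices for the initial sequence and the deletions. So Proposition \ref{prop: codable} gives Lemma \ref{lem D}.

\section{Lemma \ref{lem E}}

In this section, $T$ is basic rigid, with at most $k$ summands and dimension at most $R$.

\subsection{From twists to runs}

Later steps in the chain can move the Kronecker roots of a twist and break them into pieces. We show that a long piece survives.

\begin{prop}\label{prop: runs}
Let $\lambda=2\log_2R+1$. To each twist of size $t>\lambda$ in the chain of $T$ one can assign a run of length at least $t/\lambda$ under a summand of $T$, in such a way that distinct twists receive runs with distinct cusps.
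\end{prop}

\begin{proof}
Fix a twist of size $t$, made on the terms $u_0,v_0$. It produces $u_0+t\delta_0$ and $u_0+(t+1)\delta_0$, where $\delta_0=u_0+v_0$ is a cusp. Let $\cC$ be the cone spanned by the exceptional sequence just before the twist. For $x\in\cC$, let $f(x)$ be the pair of coordinates of $x$ along $u_0,v_0$. On the cone spanned by any later sequence,
\begin{equation}\label{eq: later}
f(x)=(0,0)\quad\text{or}\quad f(x)=(a,b)\text{ with }a>b.
\end{equation}
Call a term $z$ of a later sequence a \emph{descendant} if $f(z)\ne0$.

\medskip
\noindent\underline{Claim}. For every descendant $z$ there are positive real roots $\beta_0\prec\beta_1\prec\dots\prec\beta_t\preceq z$ with the following property.
\begin{enumerate}
\item[$(*)$] If $q(\beta_{l+2}-\beta_l)=0$, then $\beta_{l+1}-\beta_l$ and $\beta_{l+2}-\beta_{l+1}$ are equal to a cusp $\delta\in\cC$ with $f(\delta)=(1,1)$.
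\end{enumerate}

Just after the twist, take $\beta_l=u_0+l\delta_0$. Now consider a later step on $u,v$ with $h\ge1$, at least one of them a descendant. If $h\ge2$ then $u\prec p_1\prec p_2\prec\cdots$, so roots which serve for $u$ or $p_1$ also serve for all later $p_l$. If $h=1$ then $p_1=u+v$ is symmetric in $u,v$. It is therefore enough to treat $p_1=\sigma_u(v)$ when $v$ is a descendant and
\begin{equation}\label{eq: cases}
h=1\quad\text{or}\quad f(u)=0.
\end{equation}

Put $\mu(x)=-(u,x)$ and $x^*=x+\max(0,\mu(x))u$. This map takes positive real roots to positive real roots, and $v^*=p_1$. The vector $y^*-x^*$ lies on the segment from $y-x$ to $\sigma_u(y-x)$. So $x\prec y$ implies $x^*\prec y^*$. We apply the map to the roots $\beta_l$ given for $v$, and check $(*)$.

Suppose $q(\beta_{l+2}^*-\beta_l^*)=0$. The form $q$ is strictly convex in the direction $u$, and it has the same nonpositive value at both ends of the segment. So $\beta_{l+2}^*-\beta_l^*$ is an end of the segment, and $q(\beta_{l+2}-\beta_l)=0$. Let $\delta$ be the cusp given by $(*)$. The integers $\mu(\beta_l),\mu(\beta_{l+1}),\mu(\beta_{l+2})$ form an arithmetic progression. If they are all equal or all nonpositive, both differences are still $\delta$.

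Otherwise, since we are at an end of the segment, they are all nonnegative and both new differences are $\sigma_u(\delta)$. One of the three roots, say $\beta$, then has $\mu(\beta)\ge2$. So $u+\beta\in\cZ$ by (Z2). This has two consequences. First, $(u,\delta)=(u+\beta,\delta)\le0$, so $\sigma_u(\delta)\in\cC$. Second, $u+v=(u+\beta)+(v-\beta)\in\cZ$, so $h\ge2$. Then $f(u)=0$ by \eqref{eq: cases}, and $f(\sigma_u(\delta))=(1,1)$. This proves the Claim.

\medskip
Since $f(\undim T)\ne0$, some summand of $T$ is a descendant. Take the roots $\beta_l$ for this summand. If $q(\beta_{l+2}-\beta_l)<0$, then $(\beta_l,\beta_{l+2})\ge3$, and $|\beta_{l+2}|\ge2|\beta_l|$ by \eqref{eq: growth}. This happens for at most $\log_2R$ indices $l$ of each parity. Let $g$ be the largest number of consecutive indices $l$ with $q(\beta_{l+2}-\beta_l)=0$. Then $t-1\le(\lambda-1)+\lambda g$, so $g\ge1$. By $(*)$, these indices give a run of length $g+1\ge t/\lambda$.

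The cusp of this run has $f=(1,1)$. The cusp assigned to a later twist lies in the cone of a later sequence, so it satisfies \eqref{eq: later}. Hence the two cusps are different.
\end{proof}

\subsection{Packing of runs}

The \emph{reach} of a run with cusp $\delta$ and length $\ell$ is $\ell^2|\delta|/16$. For $\ell\ge12$, its \emph{interval} is
\[
I=\bigl[\,|\delta|,\ \ell^2|\delta|/16\,\bigr].
\]

\begin{lem}\label{lem: reach}
Take a run of length $\ell\ge12$ with cusp $\delta$ and top $b$. Let $x$ be a positive root with $(x,\delta)<0$ and $(x,b)\ge2(x,\delta)$. Then $|x|$ is greater than the reach.
\end{lem}

\begin{proof}
Let $\rho=b-\lceil\ell/2\rceil\delta$. Then $|\rho|>\ell|\delta|/4$ and $(x,\rho)\ge\ell/2-2\ge\ell/4+1$. If $x$ is imaginary, then $\sigma_\rho(x)$ is positive, so $|x|\ge(x,\rho)|\rho|$. If $x$ is real, it is comparable with $\rho$. Since $(x-\rho,\delta)<0$, (Z1) shows that $\rho\prec x$. Now apply \eqref{eq: growth}.
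\end{proof}

\begin{lem}\label{lem: disjoint}
Consider runs of length at least $12$ under summands of $T$.

\emph{(a)} If the intervals of two runs meet, then their cusps satisfy $(\delta,\delta')=0$.

\emph{(b)} If a run has reach at least $R$, then $(x,\delta)\ge0$ for every summand $x$ of $T$.
\end{lem}

\begin{proof}
Let $y\preceq x$ and $y'\preceq x'$ be positive real roots, where $x,x'$ are summands of $T$. Then $(y,y')\ge-1$. For otherwise $y+y'\in\cZ$, and so $x+x'\in\cZ$. But $q(x+x')>0$, since $x+x'$ is the dimension vector of a rigid module.

In particular $(x,b)\ge-1$ for the top $b$ of a run. So (b) follows from Lemma \ref{lem: reach}.

For (a), let $b,b'$ be the tops and suppose $(\delta,\delta')=-c<0$. If $(\delta',b)\ge-2c$ or $(\delta,b')\ge-2c$, the intervals are disjoint by Lemma \ref{lem: reach}. Otherwise $(b,b'-\delta')\ge2c\ge2$, so $y=b-b'+\delta'$ lies in $\cZ\cup-\cZ$. But $(y,\delta')=(b,\delta')<0$ and $(y,\delta)=-(b',\delta)-c>0$. This contradicts (Z1).
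\end{proof}

\begin{prop}\label{prop: packing}
Take runs of lengths $\ell_j\ge12$, with distinct cusps $\delta_j$, under summands of $T$. Then
\[
\prod(\ell_j/4)\le R^{s_k(Q)}.
\]
\end{prop}

\begin{proof}
Call a run \emph{long} if its reach is at least $R$. For $1\le y\le R$, let $d(y)$ be the number of runs whose interval contains $y$, and let $e(y)$ be the number of long runs among them. Since $\ell_j|\delta_j|\le R$, the reach of the $j$th run is at most $R^2/|\delta_j|$. So, for the measure $dy/y$, the part of a long interval above $R$ is no larger than the part below $R$. Hence
\[
2\sum\log(\ell_j/4)\le\int_1^R\bigl(d(y)+e(y)\bigr)\frac{dy}y.
\]
It remains to show that $d(y)+e(y)\le2s_k(Q)$.

Keep only the runs whose intervals contain $y$. Let the $j$th have top $b_j$ and lie under the summand $x_j$. The cusps are pairwise orthogonal by Lemma \ref{lem: disjoint}(a). By Lemma \ref{lem: cusps}, some $w\in W$ takes them to the null roots of pairwise separated Euclidean subquivers $\Delta_j$, and $wb_j$ is supported in $\Delta_j$.

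Let $\Gamma$ be the subquiver on the union of all the $\Delta_j$ and the supports of all the $wx_j$. Since $(x_j,b_j)\ge2$, the support of $wx_j$ is not separated from $\Delta_j$. There are at most $k$ different $x_j$, so $\Gamma$ has at most $k$ components.

Suppose that the $i$th run is long. For every $j$, Lemma \ref{lem: disjoint}(b) and (Z1) give
\[
0\le(x_j,\delta_i)\le(b_j,\delta_i)=0.
\]
By Lemma \ref{lem: cusps}(b), $\Delta_i$ is therefore a whole component of $\Gamma$. It contributes $2=2s(\Delta_i)$ to $d(y)+e(y)$. Any component $\Gamma'$ not of this kind contributes at most $r(\Gamma')\le2s(\Gamma')$.
\end{proof}

\subsection{Proof of Lemma \ref{lem E}}

Twists of size less than $12\lambda$ contribute a factor $O(\log R)$ each. By Proposition \ref{prop: runs}, the others give runs with distinct cusps and lengths $\ell_i\ge t_i/\lambda\ge12$. Apply Proposition \ref{prop: packing}.\qed

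\section{Counting rigid modules}

\subsection{Families of exceptional modules}

\begin{prop}\label{prop: lower}
A connected acyclic quiver $\Gamma$ has at least $cR^{s(\Gamma)}$ exceptional modules of dimension at most $R$, for some $c>0$ and all large $R$.
\end{prop}

\begin{proof}
Put $r=r(\Gamma)$. There is nothing to prove for $r=0$. Choose pairwise separated Euclidean subquivers $\Delta_1,\dots,\Delta_r$, with null roots $\delta_j$ and preprojective roots $\beta_j$. All the $\beta_j+t\delta_j$ with $t\ge0$ are preprojective roots of $\Delta_j$. This settles the case $r\le2$.

Let $r\ge3$. As $\Gamma$ is connected, some vertex $o$ lies in none of the $\Delta_j$. Let $\Phi$ be the Coxeter transformation of $\Gamma\setminus o$. Choose $a$ so large that $\Phi^a\delta_j$ and $\Phi^{a+1}\delta_j$ are positive at all vertices of the component of $\Gamma\setminus o$ containing $\Delta_j$. This holds by (W2) if the component is wild, and trivially if it is $\Delta_j$.

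The projective module $P$ at $o$ has radical $\bigoplus_{o\to i}P_i$. So, for $x$ supported on $\Gamma\setminus o$,
\[
\langle x,P\rangle=-\sum_{i\to o}x_i-\sum_{o\to i}(\Phi x)_i.
\]
Every component is adjacent to $o$. Hence $\langle\Phi^a\delta_j,P\rangle<0$ for all $j$.

For large $t_j$, the vectors $y_j=\Phi^a(\beta_j+t_j\delta_j)$ are positive. Since $\Phi$ is induced by an autoequivalence of the derived category, they belong to exceptional modules with no morphisms or extensions between them. So $(y_1,\dots,y_r,P)$ is an exceptional sequence. Mutating $P$ to the left end gives the real Schur root
\[
P+\sum h_jy_j,\qquad h_j=-\langle y_j,P\rangle.
\]
Each $h_j$ is a linear function of $t_j$ with positive slope. So this root has dimension $O(\sum t_j^2)$. It determines the $t_j$, because the planes spanned by $\Phi^a\beta_j,\Phi^a\delta_j$ are independent. This gives $cR^{r/2}$ roots.
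\end{proof}

\subsection{Proof of Theorems \ref{thm A} and \ref{thm B}}

A direct sum of exceptional modules on pairwise separated subquivers is rigid. So Proposition \ref{prop: lower} gives the lower bound for $N_k(R)$.

The number of tuples in $\NN^K$ with $\prod(t_i+1)\le X$ is at most $X(1+\log X)^K$. So Lemmas \ref{lem D} and \ref{lem E} give
\[
N_k(R)=O\bigl(R^{\varepsilon}R^{s_k(Q)}(\log R)^{2K}\bigr).
\]
As $\varepsilon$ is arbitrary, this is the upper bound.

A cluster is determined by its module. So there are at most $N_n(R)$ clusters of dimension at most $R$, and $s_n(Q)=r(Q)$. Conversely, take $r(Q)$ pairwise separated Euclidean subquivers $\Delta_j$, and on each of them the tilting module $\tau^{-t_j}\CC\Delta_j$. Their sum, together with all the remaining vertices, is a cluster of dimension $O(1+\sum t_j)$. This proves Theorem \ref{thm B}. Theorem \ref{thm A} follows, since $s_1(Q)=s(Q)$ for connected $Q$.\qed

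\subsection{Proof of Theorem \ref{thm C}}

Assume that $r(Q)=1$. By Lemma \ref{lem: cusps}(a), distinct cusps have $(\delta,\delta')<0$.

\begin{lem}\label{lem: small reach}
Let $2\le R\le H\le R^2$. The number of real Schur roots $x$ with $|x|\le R$ such that every run under $x$ has reach at most $H$ is $O(R^\varepsilon H^{1/2})$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: disjoint}(a), runs under $x$ with distinct cusps and lengths $\ell_j\ge12$ have disjoint intervals. These lie in $[1,H]$, so $\prod(\ell_j/4)\le H^{1/2}$. Use this in place of Proposition \ref{prop: packing} in the proof of Theorem \ref{thm B}.
\end{proof}

A cusp is an \emph{isotropic Schur root} if the general module of that dimension vector is indecomposable.

\begin{lem}\label{lem: isotropic}
The number of isotropic Schur roots with $|\delta|\le D$ is $O(D^{1/2+\varepsilon})$. In particular, the sum of $1/|\delta|$ over all of them is finite.
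\end{lem}

\begin{proof}
Every isotropic Schur root $\delta$ is the null root of a Kronecker subcategory generated by an exceptional pair \cite{PW}. Let $u$ be a simple object of this subcategory. Then $x=u+12\delta$ is a real Schur root with $|x|<13|\delta|$ and $(x,\delta)=0$.

A run under $x$ of length at most $12$ has reach less than $|x|$. This includes all runs under $x$ with cusp $\delta$. A run under $x$ with another cusp and length at least $12$ has a top $b$ with $(\delta,b)\ge(\delta,x)=0$. So its reach is less than $|\delta|$, by Lemma \ref{lem: reach}. If the same $x$ came from a second cusp $\delta'$, this would give both $9|\delta'|<|\delta|$ and $9|\delta|<|\delta'|$. So $x$ determines $\delta$. Now apply Lemma \ref{lem: small reach} with $R=H=13D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
The lower bound is given by Proposition \ref{prop: lower}. By Lemma \ref{lem: small reach}, all but $O(R^{7/8+\varepsilon})$ of the real Schur roots $x$ with $|x|\le R$ have a run of reach greater than $R^{7/4}$ under them. Let this run have cusp $\delta$, length $\ell$ and top $b$. Since $\ell|\delta|\le R$, we have $\ell>R^{3/4}$ and $|\delta|<R^{1/4}$.

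For large $R$, Lemma \ref{lem: disjoint}(b) and (Z1) give $(x,\delta)=0$. Also $(x,b)\ge2$. By Lemma \ref{lem: cusps}, an element of $W$ which takes $\delta$ to the null root of a Euclidean subquiver takes $x$ to a root of that subquiver. So, for given $\delta$, the root $x$ lies in one of boundedly many classes modulo $\delta$, and there are $O(R/|\delta|)$ possibilities for it. By Lemma \ref{lem: isotropic}, it is now enough to show that $\delta$ is a Schur root.

All elements of $x+\ZZ\delta$ are real roots. So $x=\beta+a\delta$ with $a\ge\ell$, where $\beta$ is positive and $|\beta|\le|\delta|$. Let $M$ be the exceptional module of dimension vector $x$. Delete rows and columns from its matrices to get a module $M'$ of dimension vector $a\delta$, and let $S$ be semisimple of dimension vector $\beta$. The matrices of $M$ and $M'\oplus S$ differ by matrices of rank at most $2|\delta|$. For any module $N$, the space $\Ext(N,N)$ is the cokernel of the commutator map
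\[
\bigoplus_i\Hom_\CC(N_i,N_i)\to\bigoplus_{i\to j}\Hom_\CC(N_i,N_j).
\]
The maps for $M$ and $M'\oplus S$ differ by a map of rank $O(|\delta||x|)$. Therefore $\dim\Ext(M',M')=O(a|\delta|^2)$.

Write $\ext(y,z)$ for the least value of $\dim\Ext(Y,Z)$ with $\undim Y=y$ and $\undim Z=z$. By \cite[Theorem 5.4]{Sch}, it is the maximum of $-\langle y',z\rangle$ over the dimension vectors $y'$ of submodules of a general $Y$. It is also the maximum of $-\langle y,z'\rangle$ over those of quotients of a general $Z$. Hence
\[
a^2\ext(\delta,\delta)=\ext(a\delta,a\delta)=O(a|\delta|^2).
\]
Since $|\delta|^2/a<R^{-1/4}$, we get $\ext(\delta,\delta)=0$ for large $R$.

Let $\gamma_i$ be the dimension vectors of the indecomposable summands of a general module of dimension vector $\delta$. Then $\langle\gamma_i,\gamma_j\rangle\ge0$ for all $i,j$. These numbers add up to $q(\delta)=0$, so they all vanish. Thus the $\gamma_i$ are multiples of pairwise orthogonal cusps. Since $r(Q)=1$, they are multiples of $\delta$. So there is only one summand, and $\delta$ is a Schur root.
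\end{proof}

\end{document}
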